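\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\trans}{\mathbf{P}}
\newcommand{\X}{\mathop{\bigcirc}}
\newcommand{\G}{\Box}
\newcommand{\F}{\Diamond}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\pre}{\mathsf{Q}}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\mainmatter

\title{The Exact Complexity of Probabilistic Hyperproperties of Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Complexity of Probabilistic Hyperproperties}
\institute{}
\maketitle

\begin{abstract}
The temporal logic PHL specifies hyperproperties of Markov decision processes (MDPs) by quantifying over schedulers and paths. Its model checking problem is known to be undecidable. We show that it is equivalent to truth in second-order arithmetic, and we determine the complexity of every prefix of scheduler quantifiers. Without path quantifiers, a prefix with at least two variables and $k$ blocks is complete for the $k$-th level of the analytical hierarchy. A single comparison $\prob(\varphi)\bowtie\frac12$ already attains this bound, with exactly one exception up to duality: an existential prefix is $\Sigma^1_1$-complete for a non-strict comparison, but $\Sigma^0_3$-complete for a strict one. The exception rests on the induced hypergraph removal lemma. We also classify the two fragments with path quantifiers for which incomplete verification procedures were proposed along with the logic.
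\end{abstract}

\section{Introduction}

A \emph{hyperproperty}~\cite{CS10} constrains how the executions of a system relate to each other. Noninterference and differential privacy are standard examples. If the system makes both random and nondeterministic choices, it is modeled as a Markov decision process (MDP), and the objects to be compared are its schedulers. Dimitrova, Finkbeiner and Torfah~\cite{DFT20} introduced \emph{Probabilistic Hyper Logic} (PHL) for this purpose. For instance, the formula
\[
\exists\sigma.\exists\tau.\ \prob\big(\G\F(\p{meet}_\sigma\wedge\p{meet}_\tau)\big)>\tfrac12
\]
asks whether two agents who cannot observe each other have plans under which they are more likely than not to meet infinitely often.

The main negative result of~\cite{DFT20} is that model checking PHL is undecidable. The proof encodes the emptiness problem of probabilistic B\"uchi automata, which lies on the second level of the arithmetical hierarchy~\cite{BBG08,CSV11}. This leaves open how hard model checking really is, and which features of a formula are responsible. The answer limits what verification methods can achieve. A recursively enumerable problem has a complete proof system, whereas a $\Pi^1_1$-hard problem has none, even if all true sentences of first-order arithmetic are available as axioms.

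In this paper we give matching upper and lower bounds, summarized in Table~\ref{tab:results}. The full logic is as hard as second-order arithmetic. Each alternation of scheduler quantifiers adds one level of the analytical hierarchy, and this needs just one variable per block, one probabilistic operator, and no path quantifier.

\begin{table}[t]
\caption{Complexity of PHL model checking, for $n\geq2$. All entries below the first are completeness results. The dual formulas are complete for the dual classes.}
\label{tab:results}
\centering
\begin{tabular}{l@{\qquad}l}
\toprule
Formulas & Complexity\\
\midrule
one scheduler quantifier, no path quantifiers & decidable~\cite{EKVY08}\\
$\exists\sigma_1\ldots\exists\sigma_n.\ P>c$ & $\Sigma^0_3$\\
$\exists\sigma_1\ldots\exists\sigma_n.\ P\geq c$ & $\Sigma^1_1$\\
$k\geq2$ blocks starting with $\exists$, then $P>c$ or $P\geq c$ & $\Sigma^1_k$\\
$\exists\sigma_1\ldots\exists\sigma_n.\ (\forall\pi_1\ldots\forall\pi_n.\,\psi)\wedge P\bowtie c$, with $\psi$ safety & $\Sigma^1_1$\\
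the same with arbitrary $\psi$ & $\Sigma^1_2$\\
all of PHL & second-order arithmetic\\
\bottomrule
\end{tabular}
\end{table}

The obstacle for the lower bounds is that schedulers randomize and do not see each other's runs. An outer scheduler may therefore play a mixture of witnesses, and the inner schedulers have to answer the whole mixture at once. We design a single linear expression that makes the outer schedulers deterministic, forces the second-to-last scheduler to act as a correct tester, and lets the last one answer a mixture.

The second row of the table is an exception. If an existential prefix is followed by a strict comparison, as in the example above, then the problem is arithmetical. We describe what the schedulers know at a given time by a finite array of automaton states. The induced hypergraph removal lemma implies that these arrays are, approximately, well-quasi-ordered. As a consequence, the optimal probability is determined by plans with a finite horizon.

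\paragraph{Related work}
\'Abrah\'am et al.~\cite{ABBD20} proved undecidability for HyperPCTL on MDPs. Closest to our results, Pontiggia et al.~\cite{PMACC25} strengthened the theorem of~\cite{DFT20} to formulas with a single probability constraint and no path quantifiers, by a reduction from the emptiness of probabilistic finite automata. Gerlach et al.~\cite{GWABJ26} give algorithms for fragments in which each probability concerns a single execution. Thresholds for probabilistic B\"uchi automata, which correspond to one blind scheduler, are studied in~\cite{CSV11b}. To our knowledge, no exact degree of undecidability was known for PHL or for any of the fragments in Table~\ref{tab:results}.

High undecidability is known for the satisfiability of PCTL~\cite{CK25} and for several non-probabilistic hyperlogics~\cite{FKTZ23,RZ26}. In particular, Fortin et al.~\cite{FKTZ23} show that finitely-branching satisfiability of HyperCTL$^*$ is equivalent to second-order arithmetic. Their encoding relies on path quantifiers, which our lower bounds for scheduler prefixes do not use.

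Our proofs borrow several techniques. Testing equality by a square of a difference of probabilities comes from the theory of probabilistic automata~\cite{Paz71,BC03}. Comparing counters through races between rare events is due to Freivalds~\cite{Fre81} and to Condon and Lipton~\cite{CL89}. The consistency test in Section~\ref{sec:alternation} is a form of min-wise hashing~\cite{Bro97}. Section~\ref{sec:guards} combines the method of Pnueli and Rosner~\cite{PR90} with Harel's recurring dominoes~\cite{Har86}. The use of a well-quasi-order in Section~\ref{sec:strict-upper} is analogous to the analysis of faulty counter machines~\cite{DL09}. The removal lemma behind it is due to Alon and Shapira~\cite{AS08}, R\"odl and Schacht~\cite{RS09}, and Austin and Tao~\cite{AT10}.

\section{Preliminaries}

\subsection{Markov Decision Processes}

An \emph{MDP} $M=(S,\Act,\trans,\iota,\AP,L)$ has finite sets of states, actions and atomic propositions, rational transition probabilities $\trans(s,a,s')$, a rational initial distribution $\iota$, and a labeling $L:S\to2^{\AP}$. Every state has an enabled action. A \emph{scheduler} maps each history in $(S\cdot\Act)^*S$ to a distribution over the actions enabled in its last state. It induces a probability measure on infinite sequences of states. Its \emph{paths} are the sequences all of whose finite prefixes have positive probability.

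We use two standard facts without further mention. A procedure that selects actions from the observed states, using private memory and private random choices, induces the same measure as some scheduler (take conditional probabilities). Conversely, each scheduler is a mixture of deterministic ones (make all its random choices in advance).

\subsection{Linear Temporal Properties and Omega-Automata}

We write $\X,\U,\F,\G$ for the operators of LTL. Every LTL formula can be translated into a deterministic \emph{parity automaton}~\cite{Pit07}. Its states carry priorities in $\nats$, and a run is accepting if the least priority that occurs infinitely often is even. A formula is a \emph{safety} formula if every word that violates it has a \emph{bad prefix}, that is, a finite prefix all of whose extensions violate it.

\subsection{The Arithmetical and Analytical Hierarchies}

Completeness refers to many-one reductions. We use the following normal forms~\cite{Rog67}, in which the variables $X,X_i$ range over $2^\omega$.
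\begin{enumerate}
\item[(N1)] A $\Sigma^0_3$ set has the form $\{e\mid\exists b\,\forall m.\ R(e,b,m)\}$ with $R$ recursively enumerable. We may assume that $R(e,b,m+1)$ implies $R(e,b,m)$.
\item[(N2)] For a $\Sigma^1_1$ set $E$ one can compute from $e$ an oracle machine such that $e\in E$ iff, for some oracle $X$, the machine enters a distinguished state $q_!$ infinitely often.
\item[(N3)] Let $k\geq2$, and consider the class, $\Sigma^1_k$ or $\Pi^1_k$, whose innermost quantifier is existential. Each set $E$ in this class satisfies
\[
e\in E\iff Q_1X_1\ldots Q_{k-2}X_{k-2}\,\forall X_{k-1}.\ T(e,\bar X)\text{ has an infinite branch}.
\]
Here the quantifiers alternate, and $T(e,\bar X)\subseteq\nats^*$ is a nonempty tree that is decidable uniformly in $e$ and the oracle $\bar X=(X_1,\ldots,X_{k-1})$. Every sentence of second-order arithmetic can effectively be put into this form for some $k$.
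\end{enumerate}

\section{The Logic PHL}

\subsection{Syntax and Semantics}

We recall the definitions of~\cite{DFT20}. PHL formulas are given by
\[
\Phi::=\forall\sigma.\,\Phi\ \mid\ \Phi\wedge\Phi\ \mid\ \neg\Phi\ \mid\ \chi\ \mid\ P\bowtie c .
\]
Here $\chi$ is a HyperCTL$^*$ formula whose path quantifiers $\forall\pi{:}\sigma$ range over paths of the scheduler $\sigma$. In a \emph{probabilistic predicate} $P\bowtie c$ we have ${\bowtie}\in\{<,\leq,>,\geq\}$ and $c\in\mathbb Q$, and $P$ is a rational linear combination of terms $\prob(\varphi)$. Each $\varphi$ is an LTL formula over indexed propositions $a_\sigma$.

Scheduler quantifiers range over all schedulers, including randomized ones and ones with infinite memory. To evaluate $\prob(\varphi)$, take one copy of $M$ for each scheduler variable. The copies start in a common state drawn from $\iota$. They then run synchronously and independently, each under its own scheduler, and $a_\sigma$ is read in the copy of $\sigma$. We use the same letter for a variable and its scheduler. The \emph{model checking problem} asks whether a given MDP satisfies a given closed formula.

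\subsection{Complexity of PHL Model Checking}

A \emph{prefix} is a sequence $\pre=Q_1\sigma_1\ldots Q_n\sigma_n$ of scheduler quantifiers. If it consists of $k$ maximal blocks of equal quantifiers, we let $\cls(\pre)=\Sigma^1_k$ if $Q_1=\exists$, and $\cls(\pre)=\Pi^1_k$ if $Q_1=\forall$.

\begin{theorem}[Quantifier prefixes]\label{thm:prefix}
Model checking PHL is many-one equivalent to truth in second-order arithmetic. For a fixed prefix $\pre$ of length $n$, model checking the formulas $\pre.\,\Theta$, where $\Theta$ is a Boolean combination of probabilistic predicates, is decidable if $n=1$ and $\cls(\pre)$-complete if $n\geq2$.
\end{theorem}

\begin{theorem}[Single predicates]\label{thm:single}
Fix a prefix $\pre$ of length $n\geq2$ and a comparison $\bowtie$. Model checking the formulas $\pre.\ P\bowtie c$ is
\begin{itemize}
\item $\Sigma^0_3$-complete if $\pre$ is purely existential and $\bowtie$ is strict,
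\item $\Pi^0_3$-complete if $\pre$ is purely universal and $\bowtie$ is non-strict,
\item $\cls(\pre)$-complete in all other cases.
\end{itemize}
All lower bounds hold for predicates of the form $\prob(\varphi)\bowtie\frac12$.
\end{theorem}

The approximate and the bounded model checking procedures of~\cite{DFT20} address, respectively, the universal safety form and the existential form in the next theorem. We call the subformula with the path quantifiers the \emph{guard}.

\begin{theorem}[Guards]\label{thm:guards}
Fix $n\geq2$ and $\bowtie$. Model checking the formulas
\[
\exists\sigma_1\ldots\exists\sigma_n.\ \big((\forall\pi_1{:}\sigma_1\ldots\forall\pi_n{:}\sigma_n.\ \psi)\wedge P\bowtie c\big)
\]
with quantifier-free $\psi$ is $\Sigma^1_2$-complete. It is $\Sigma^1_1$-complete for safety formulas $\psi$. The universal forms $\forall\sigma_1\ldots\forall\sigma_n.\,((\forall\pi_1{:}\sigma_1\ldots\forall\pi_n{:}\sigma_n.\,\psi)\to P\bowtie c)$ are $\Pi^1_2$-complete and $\Pi^1_1$-complete, respectively.
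\end{theorem}

Negation exchanges $\exists$ with $\forall$ and strict with non-strict comparisons. Moreover, $\prob(\varphi)<\frac12$ is equivalent to $\prob(\neg\varphi)>\frac12$, and likewise for $\leq$. It therefore suffices to treat prefixes that end in $\exists$, with the comparisons $>$ and $\geq$. Theorem~\ref{thm:single} then follows from Propositions~\ref{prop:upper}--\ref{prop:strict-lower} below, and Theorem~\ref{thm:prefix} from Propositions~\ref{prop:upper}--\ref{prop:alternation}. Theorem~\ref{thm:guards} is proved in Section~\ref{sec:guards}.

\begin{proposition}\label{prop:upper}
Probabilistic predicates are arithmetical in the schedulers, and the upper bounds of Theorem~\ref{thm:prefix} hold.
\end{proposition}
\begin{proof}
A scheduler is a countable family of reals. It is coded by a subset of $\nats$, and being a code is an arithmetical condition. Take a deterministic parity automaton for $\varphi$, and let $p_{i,j}$ be the probability that the least priority in steps $i,\ldots,j$ is even. This is a computable polynomial in finitely many values of the schedulers. By dominated convergence, $\prob(\varphi)=\lim_i\lim_jp_{i,j}$. So predicates are arithmetical, which gives the bound $\cls(\pre)$. For full PHL, path quantifiers become further second-order quantifiers, and temporal operators become first-order quantifiers.

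The case $n=1$ follows from~\cite{EKVY08}. Given an MDP and LTL formulas $\varphi_1,\ldots,\varphi_r$, that paper computes a system of linear inequalities, with parameters $p_1,\ldots,p_r$, that is feasible iff some scheduler satisfies $\prob(\varphi_i)\geq p_i$ for all $i$. Adding the objectives $\prob(\neg\varphi_i)\geq1-p_i$ describes the exact set of attainable vectors of probabilities. The formula thus becomes a sentence of linear real arithmetic.\qed
\end{proof}

\section{Lower Bounds in the Analytical Hierarchy}

\subsection{Free MDPs}

All our reductions use \emph{free} MDPs. In a free MDP, $\AP$ is partitioned into \emph{chosen} propositions and \emph{coins}. The states are the subsets of $\AP$, each labeled by itself, and the initial state is $\emptyset$. An action is a set of chosen propositions. It fixes these propositions in the next state, where the coins are fair and independent. We say that a coin shows \emph{heads} when it is true.

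We skip the initial state, by an implicit $\X$ in front of each LTL formula, and number the remaining positions from $0$. The resulting sequence in the copy of $\sigma$ is the \emph{word} of $\sigma$. Tracks over finite alphabets are encoded by chosen propositions. Note that the coins of one copy are independent of the words of all other copies.

The following lemma allows us to work with sums of probabilities.

\begin{lemma}\label{lem:single}
Let $u=\sum_i\pm\prob(\varphi_i)$ be an expression over a free MDP, and let $\tau$ be a variable such that each chosen proposition with index $\tau$ occurs in at most one $\varphi_i$. After adding $d$ coins, for a computable $d$, one can construct a formula $\varphi$ with the following property. For any fixed schedulers for the other variables, $\prob(\varphi)$ and $\frac12+2^{-d}u$ take the same set of values as $\tau$ varies.
\end{lemma}
\begin{proof}
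List the pair $(\varphi_i,\p{true})$ for each positive term and the pair $(\neg\varphi_i,\p{false})$ for each negative term. Pad the list with pairs $(\p{true},\p{false})$ to a total of $2^d$ formulas $\psi_j$. The average of the $\prob(\psi_j)$ is $\frac12+2^{-d}u$. Let $\varphi$ state that $\psi_j$ holds for the number $j$ spelled by the new coins of $\tau$ at position $0$.

If we feed $\tau$ with privately simulated values of the new coins, then $u$ is unchanged and $\prob(\varphi)$ becomes this average. Conversely, given $\tau$, let $\tau_j$ behave as $\tau$ does when the new coins spell $j$. Then $\prob(\varphi)$ is the average over $j$ of $\prob(\psi_j)$ under $\tau_j$. Run all $\tau_j$ in parallel on the same coins, and take each chosen proposition from the $\tau_j$ whose formula mentions it. Since coins do not depend on actions, this scheduler gives every $\psi_j$ the probability it has under $\tau_j$.\qed
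\end{proof}

Additional coins do not change the distributions that a scheduler can induce on the old propositions. Hence, if $\tau$ is the innermost variable of $\pre$, the lemma reduces $\pre.\ u\bowtie0$ to $\pre.\ \prob(\varphi)\bowtie\frac12$.

\subsection{Enforcing a Computation}\label{sec:computation}

Fix a deterministic Turing machine that never halts and has one tape, with cells $1,2,\ldots$. A read-only track of the tape holds an oracle over $\{0,1\}^r$. The head starts on cell $1$. Let $C_j$ be the contents of cells $1,\ldots,j$ after $j-1$ steps, with the control state written into the scanned cell.

We let a scheduler $\sigma$ write this computation. Chosen propositions $\p{start}$ and $\p{end}$ mark the first and the last positions of consecutive \emph{blocks} $B_1,B_2,\ldots$. Each position carries chosen bits $x^1,\ldots,x^r$, a \emph{new} symbol from an alphabet $\Lambda$, and an \emph{old} symbol from $\Lambda\cup\{\bot\}$. A symbol of $\Lambda$ consists of a cell content and two bits $\p{sel}$ and $\p{col}$. The old symbol and the cell content of the new symbol are chosen. The two bits of the new symbol are coins, which will be needed in Section~\ref{sec:alternation}.

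A word is \emph{correct} if the following conditions hold for all $j\geq1$.
\begin{itemize}
\item The block $B_j$ has length $j$, and its new cell contents form $C_j$. The $j$-th oracle symbol is the tuple $(x^1,\ldots,x^r)$ at the last position of $B_j$.
\item We have $\p{old}(B_1)=\bot$ and $\p{old}(B_{j+1})=\p{new}(B_j)\,\bot$.
\end{itemize}
For any given sequences on the tracks $x^i$, some scheduler always writes a correct word with these sequences.

\begin{lemma}\label{lem:pen}
There is a sum $\p{pen}$ of terms $\pm\prob(\varphi)$, which refers only to the word of $\sigma$ and the coins of a second variable $\tau$, such that $\p{pen}\geq0$ for all schedulers, with equality iff the word of $\sigma$ is almost surely correct.
\end{lemma}
\begin{proof}
Let the LTL formula $\p{loc}$ state the following. The word consists of infinitely many finite blocks, and $B_1$ is correct. The old symbol is $\bot$ exactly at the ends of blocks. In each later block, the new cell contents arise from the old ones by one step of the machine, where $\bot$ is read as a blank cell with the oracle symbol $(x^1,\ldots,x^r)$. The last condition involves only three adjacent positions at a time. By induction on $j$, a word is correct iff it satisfies $\p{loc}$ and $\p{old}(B_{j+1})=\p{new}(B_j)\,\bot$ for all $j$.

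Let $c_0,c_1,c_2$ be coins of $\tau$; all other propositions below refer to $\sigma$. For $\gamma\in\Lambda$ and $i\in\{1,2\}$ define
\begin{align*}
\alpha^i_\gamma&=(\neg c_i\wedge\neg\p{end})\U(c_i\wedge\p{new}=\gamma),\\
\beta^i_\gamma&=\neg\p{end}\U\big(\p{end}\wedge\X((\neg c_i\wedge\neg\p{end})\U(c_i\wedge\p{old}=\gamma))\big),
\end{align*}
and put $[\psi]=\prob(\neg c_0\U(c_0\wedge\p{start}\wedge\psi))$. Let
\[
\p{pen}=\prob(\neg\p{loc})+\sum_{\gamma\in\Lambda}\big([\alpha^1_\gamma\wedge\alpha^2_\gamma]-[\alpha^1_\gamma\wedge\beta^2_\gamma]-[\beta^1_\gamma\wedge\alpha^2_\gamma]+[\beta^1_\gamma\wedge\beta^2_\gamma]\big).
\]
Condition on the word of $\sigma$, and let $a_{t,\gamma}$ and $b_{t,\gamma}$ be the probabilities that $\alpha^1_\gamma$ and $\beta^1_\gamma$ hold at position $t$. By independence of the coins, the summand for $\gamma$ becomes $\sum_t2^{-t-1}(a_{t,\gamma}-b_{t,\gamma})^2$, where $t$ ranges over the positions marked $\p{start}$. Hence $\p{pen}\geq0$.

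Suppose that the word satisfies $\p{loc}$ and that $B_j$ starts at $t$. Then $a_{t,\gamma}$ is the sum of $2^{-p}$ over all $p$ such that the $p$-th symbol of $\p{new}(B_j)$ is $\gamma$, and $b_{t,\gamma}$ is the corresponding sum for $\p{old}(B_{j+1})$. A finite sum of distinct powers of two determines its terms. So all the squares vanish iff the word is correct.\qed
\end{proof}

\begin{proposition}\label{prop:nonstrict}
For $n\geq2$, model checking $\exists\sigma_1\ldots\exists\sigma_n.\ \prob(\varphi)\geq\frac12$ is $\Sigma^1_1$-hard.
\end{proposition}
\begin{proof}
Take the machine of (N2), and let $\p{ann}$ say that the new symbol contains $q_!$. Put $u=-\p{pen}-\prob(\F\G\neg\p{ann}_\sigma)$. Then $u\geq0$ iff $\sigma$ almost surely writes a correct computation that enters $q_!$ infinitely often. Thus $\exists\sigma\exists\tau.\ u\geq0$ holds iff $e\in E$. Now apply Lemma~\ref{lem:single}, and leave any further variables unused.\qed
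\end{proof}

\subsection{Quantifier Alternation}\label{sec:alternation}

Let $\pre$ have $k\geq2$ blocks and end in $\exists$. We use one variable from each block and call these variables $\sigma_1,\ldots,\sigma_{k-2},\sigma,\tau$, where $\tau$ is the innermost variable of $\pre$. Thus $\sigma$ is universal and $\tau$ is existential. Take a set $E\in\cls(\pre)$ in the form (N3), fix $e$, and write $T(\bar X)$ for $T(e,\bar X)$.

Consider a finite binary word whose ones are at the positions $p_1<\dots<p_m$, counted from $1$. Call it \emph{bad} if $T(\bar X)$ has no node $(s_1,\ldots,s_m)$ with $s_i\leq p_i$ for all $i$. Badness is decidable with the oracle $\bar X$. By K\"onig's lemma, if $T(\bar X)$ has no infinite branch, then the characteristic sequence of every infinite set has a bad prefix.

We apply Section~\ref{sec:computation}, with $r=k-1$, to a machine that \emph{announces} every bad word infinitely often and announces no other word. To announce a word, the machine enters $q_!$ while a dedicated track holds that word followed by blanks.

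The scheduler $\tau$ has a chosen proposition $a$. Let $A_j$ be the set of all $p$ such that $a_\tau$ holds at the $p$-th position of the block $B_j$ of $\sigma$. The intention is that $A_j=A\cap\{1,\ldots,j\}$ for one infinite set $A$ without a bad prefix. To test that the sets $A_j$ are consistent, we define two hash values. Let $h_j$ be the new $\p{col}$ bit in $B_j$ at the least $p\in A_j$ whose new $\p{sel}$ bit is $1$. Let $h'_j$ be the old $\p{col}$ bit in $B_{j+1}$ at the least $p\in A_{j+1}$ whose old $\p{sel}$ bit is $1$. Each value is $\bot$ if there is no such $p$. The formula $\p{win}$ is the conjunction of three conditions:
\begin{enumerate}
\item[(W1)] $\G\F(\p{end}_\sigma\wedge a_\tau)$;
\item[(W2)] for all $j$, a word announced in $B_j$ is not a prefix of the characteristic word of $A_j$;
\item[(W3)] for all $j$, $h_j\in\{\bot,h'_j\}$.
\end{enumerate}
Condition (W2) compares two tracks within a block. The values $h_j$ and $h'_j$ are read by until formulas like $\alpha^i_\gamma$ and $\beta^i_\gamma$. So $\p{win}$ is expressible in LTL.

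\begin{lemma}\label{lem:sound}
Suppose that $\sigma$ always writes a correct word for one fixed oracle $\bar X$, and that $T(\bar X)$ has no infinite branch. Then $\prob(\p{win})=0$ for every $\tau$.
\end{lemma}
\begin{proof}
Condition on the sets $A_1,A_2,\ldots$, which are independent of the coins of $\sigma$. Say that $j$ \emph{breaks} $i$ if $|A_j|\geq i$ and the $i$ least elements of $A_j$ are not the $i$ least elements of $A_{j+1}$.

If $j$ breaks $i$, then (W3) fails at $j$ with probability at least $2^{-i-2}$. To see this, let $\ell\leq i$ be the first rank at which the two sets differ, and let $p$ be the $\ell$-th element of $A_j$. With probability $2^{-\ell}$, it is the least element of $A_j$ with $\p{sel}=1$; assume that this happens. If $A_{j+1}$ has no $\ell$-th element, or if that element is $j+1$, then $h'_j=\bot\neq h_j$. Otherwise that element is some $p'\leq j$ different from $p$. With conditional probability $\frac14$, the position $p'$ has $\p{sel}=1$ and a different $\p{col}$ bit than $p$, and again $h'_j\neq h_j$.

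Now suppose that $\p{win}$ has positive conditional probability. The tests (W3) for different $j$ use disjoint coins, so each $i$ is broken only finitely often. Hence, if $|A_j|\geq i$ for infinitely many $j$, the $i$ least elements of $A_j$ exist and are constant from some $j$ on. This applies to every $i$. Otherwise, taking the least $i$ for which it fails, we find that $A_j$ is eventually constant, which contradicts (W1).

So the sets $A_j$ converge to an infinite set $A$. Some prefix of its characteristic sequence is bad. This word is announced infinitely often, and it is a prefix of the characteristic word of $A_j$ for all large $j$. This contradicts (W2).\qed
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that, almost surely, the word of $\sigma$ is correct and its possibly random oracle $\bar X$ is such that $T(\bar X)$ has an infinite branch. Then $\prob(\p{win})\geq\frac12$ for some deterministic $\tau$.
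\end{lemma}
\begin{proof}
We use the classical capacitability argument (see~\cite{Kec95}). Let $\mu$ be the distribution of the oracle and $\mu^*$ its outer measure. We choose $p_1<p_2<\cdots$ such that $\mu^*(E_m)>\frac12$ for all $m$, where $E_m$ is the set of oracles whose tree has an infinite branch $(s_1,s_2,\ldots)$ with $s_i\leq p_i$ for all $i\leq m$. We have $\mu^*(E_0)=1$. As $p_{m+1}$ grows, the candidates for $E_{m+1}$ increase to $E_m$. Outer measure is continuous along increasing unions, so a suitable $p_{m+1}$ exists.

Let $D_m$ be the set of oracles whose tree has a node of length $m$ bounded by $(p_1,\ldots,p_m)$. These sets are Borel and decreasing, and $D_m\supseteq E_m$. So their intersection has measure at least $\frac12$. For oracles in the intersection, the set $A=\{p_1,p_2,\ldots\}$ has no bad prefix.

Let $\tau$ write $A_j=A\cap\{1,\ldots,j\}$. It can do so because the block boundaries of correct words are fixed. Then (W1) and (W3) hold almost surely, and (W2) holds with probability at least $\frac12$.\qed
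\end{proof}

\begin{proposition}\label{prop:alternation}
Let $\pre$ have $k\geq2$ blocks and end in $\exists$, and let ${\bowtie}\in\{>,\geq\}$. Model checking $\pre.\ \prob(\varphi)\bowtie\frac12$ is $\cls(\pre)$-hard. Moreover, truth in second-order arithmetic reduces to PHL model checking.
\end{proposition}
\begin{proof}
The machine reads the tracks $x^i$ only at the ends of blocks. Every sequence arises in this way, so we may let $X_i$ in (N3) stand for the entire track $x^i$. For $i\leq k-2$ and $\rho\in\{\sigma,\tau\}$, let $\p{eq}_i^\rho=\G(x^i_{\sigma_i}\leftrightarrow x^i_\rho)$. With a further chosen proposition $\p{flag}$, let
\[
\p{late}=\G\neg\p{flag}_\tau\ \vee\ (\neg(c_0)_\sigma\U\p{flag}_\tau).
\]
Then $\prob(\p{late})>0$ for every $\tau$, and $\prob(\p{late})=2^{-t}$ if $\tau$ first raises the flag at position $t$. Let $I_\exists$ and $I_\forall$ be the sets of indices $i\leq k-2$ for which $\sigma_i$ is existential and universal, respectively. Define
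\[
u=\p{pen}+\prob(\p{win})+\sum_{i\in I_\forall}\prob(\neg\p{eq}_i^\sigma)+\sum_{i\in I_\exists}\big(\prob(\p{eq}_i^\tau)-\prob(\p{eq}_i^\sigma)\big)-\prob(\p{late}).
\]
A \emph{mode} of $\sigma_i$ is a sequence that has maximal probability of being its track $x^i$. A mode exists; if all sequences have probability $0$, each of them is a mode. By independence, $\prob(\p{eq}_i^\rho)$ is at most the probability of a mode, with equality if $\rho$ always writes that mode.

\smallskip\noindent\emph{If $e\in E$, then $\pre.\ u>0$ holds.}
Go through the outer variables from left to right, and fix sequences $X_i$ such that the rest of (N3) stays true. For $i\in I_\exists$, take a witness $X_i$ and let $\sigma_i$ write it. For $i\in I_\forall$, let $X_i$ be a mode of the given $\sigma_i$.

Now let $\sigma$ be arbitrary, and let $\tau$ write $X_i$ on the track $x^i$ for each $i\in I_\exists$. Then $\p{pen}$, $\prob(\p{win})$ and all summands of the two sums are nonnegative. It suffices to make one of them positive, because $\tau$ can then raise the flag late enough.

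Suppose that $\p{pen}$ and both sums vanish. Then the word of $\sigma$ is almost surely correct, and for each $i\leq k-2$ its track $x^i$ almost surely equals that of $\sigma_i$. Two independent sequences that are almost surely equal are almost surely constant, so this track is $X_i$. By the choice of $X_1,\ldots,X_{k-2}$, the tree has an infinite branch for every value of the track $x^{k-1}$. Lemma~\ref{lem:complete} lets $\tau$ achieve $\prob(\p{win})\geq\frac12$.

\smallskip\noindent\emph{If $e\notin E$, then $\pre.\ u\geq0$ fails.}
This time fix the $X_i$ such that the rest of (N3) stays false. For $i\in I_\forall$, take a counterexample $X_i$ and let $\sigma_i$ write it. For $i\in I_\exists$, let $X_i$ be a mode of the given $\sigma_i$. Finally choose $X_{k-1}$ such that $T(\bar X)$ has no infinite branch, and let $\sigma$ write a correct word for $\bar X$.

For every $\tau$, we have $\p{pen}=0$, and $\prob(\p{win})=0$ by Lemma~\ref{lem:sound}. The first sum is $0$, and the second is at most $0$. Hence $u\leq-\prob(\p{late})<0$.

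\smallskip
Each chosen proposition of $\tau$ occurs in at most one term of $u$, so Lemma~\ref{lem:single} applies. The construction is uniform in $k$ and $T$, which gives the last claim.\qed
\end{proof}

\section{Strict Thresholds without Alternation}

\subsection{The Upper Bound}\label{sec:strict-upper}

The formula $\exists\sigma_1\ldots\exists\sigma_n.\ P>c$ holds iff the supremum of $P$ exceeds $c$. We first express this supremum as the value of a cooperative game.

Every scheduler sees the initial state. The supremum is therefore $\sum_s\iota(s)v_s$, where $v_s$ is the supremum from the state $s$. This sum exceeds $c$ iff there are rationals $c_s<v_s$ with $\sum_s\iota(s)c_s\geq c$. So for a $\Sigma^0_3$ bound we may assume a single initial state. By complementing formulas and rescaling, we may also assume that $P=\sum_ic_i\prob(\varphi_i)$, where the $c_i$ form a probability distribution. (The case where all $c_i$ vanish is trivial.)

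Let $D$ be a common denominator of the $c_i$ and the transition probabilities. The game has a player for each scheduler and one extra player; from now on $n$ counts all of them. In each round, each player picks an action, as a function of its own earlier rolls, and then rolls a fair $D$-sided die. A deterministic parity automaton with state set $Z$ reads all actions and rolls. It tracks the copies of $M$, resolving each transition by the roll and replacing disabled actions by enabled ones. It uses the first roll of the extra player to select $i$ with probability $c_i$, and it accepts iff $\varphi_i$ holds.

Let $v$ be the supremum of the acceptance probability over all strategies. It equals the supremum of $P$. Indeed, deterministic schedulers are strategies, and a scheduler can simulate a strategy by privately sampling rolls that are consistent with the transitions it observes.

An \emph{array} is a map $K:[N]^n\to Z\cup\{\bot\}$, where $[N]=\{1,\ldots,N\}$. To play from $K$, draw $x\in[N]^n$ uniformly, tell $x_l$ to player $l$, and start the automaton in $K(x)$. A \emph{plan of depth $m$} consists of times $0=t_0<t_1<\dots<t_m$ and strategies for the first $t_m$ rounds. A play \emph{passes} if $K(x)\neq\bot$ and, for each $i\in[m]$, the least priority entered in the rounds $t_{i-1}+1,\ldots,t_i$ is even. Let $v_m(K)$ be the supremum of the passing probability over all plans of depth $m$. These numbers are non-increasing in $m$, and we put $v_\infty(K)=\inf_mv_m(K)$.

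The key step is that this convergence is uniform in $K$. For a finite set $F$, an \emph{$F$-colored $n$-graph} assigns a color in $F$ to every ordered $n$-tuple of distinct vertices from a finite set. We need the following special case of a theorem of Austin and Tao.

\begin{theorem}[{\cite[Theorem~1.5]{AT10}}]\label{thm:AT}
Let $\mathcal H$ be a class of $F$-colored $n$-graphs that is closed under isomorphisms and induced subgraphs, and let $\eps>0$. There is an $N$ with the following property. If $G$ has at least $N$ vertices and all its induced subgraphs on $N$ vertices belong to $\mathcal H$, then some $G'\in\mathcal H$ on the same vertex set differs from $G$ on at most an $\eps$-fraction of the $n$-element sets of vertices.
\end{theorem}

\begin{lemma}\label{lem:embed}
Let $F$ be finite, let $K_j:[N_j]^n\to F$ for $j\in\nats$, and let $\eps>0$. There is an $i$ such that, for infinitely many $j$, some map $f:[N_i]\to[N_j]$ satisfies $K_j(f(x_1),\ldots,f(x_n))=K_i(x)$ for all but an $\eps$-fraction of the tuples $x$.
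\end{lemma}
\begin{proof}
The claim is clear if some map occurs infinitely often in the sequence, so assume that $N_j\to\infty$. Regard each $K_j$ as a colored $n$-graph by ignoring tuples with repetitions. There are countably many colored $n$-graphs up to isomorphism. After passing to a subsequence, each of them is an induced subgraph either of finitely many $K_j$ or of all but finitely many $K_j$. Let $\mathcal H$ be the class of graphs of the second kind. It is closed under induced subgraphs.

Take $N$ from Theorem~\ref{thm:AT} for $\eps/2$. There are finitely many graphs on $N$ vertices, so for all large $i$ every induced subgraph of $K_i$ on $N$ vertices lies in $\mathcal H$. Fix such an $i$, with $N_i\geq N$, for which tuples with repetitions make up less than an $\eps/2$-fraction of $[N_i]^n$. The theorem yields $G'\in\mathcal H$ close to $K_i$. For all large $j$, let $f$ be an embedding of $G'$ into $K_j$.\qed
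\end{proof}

\begin{lemma}\label{lem:uniform}
For every $\eps>0$ there is an $m$ such that $v_m(K)\leq v_\infty(K)+\eps$ for all arrays $K$.
\end{lemma}
\begin{proof}
Suppose not. Then for every $j$ there are an array $K_j$ and a plan $\theta_j$ of depth $j$ whose passing probability $\bar p_j$ exceeds $v_\infty(K_j)+\eps$. Let $p_j(x)$ be the passing probability given $x$, and put $\eta=\eps/2$. Apply Lemma~\ref{lem:embed}, with error $\eta$, to the colorings $x\mapsto(K_j(x),\lfloor p_j(x)/\eta\rfloor)$. We obtain an index $i$ and, for infinitely many $j$, a map $f$.

Starting from $K_i$, let the players follow $\theta_j$, with player $l$ acting as if told $f(x_l)$. If $f$ preserves the color of $x$, the automaton starts in the state that $\theta_j$ expects. The play then passes with probability $p_j(f(x_1),\ldots,f(x_n))\geq p_i(x)-\eta$. The other tuples make up at most an $\eta$-fraction. Hence $v_j(K_i)\geq\bar p_i-2\eta$ for infinitely many $j$. This gives $v_\infty(K_i)\geq\bar p_i-\eps$, a contradiction.\qed
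\end{proof}

Strategies for the first $t$ rounds of the original game define an array on $[D^t]^n$. It maps the rolls of the players to the state of the automaton after round $t$. We call such arrays \emph{reachable}.

\begin{lemma}\label{lem:value}
$v=\sup\{v_\infty(K)\mid K\text{ is reachable}\}$.
\end{lemma}
\begin{proof}
Fix strategies with acceptance probability $p$, and let $\eps>0$. Let $\lambda$ be the least priority that occurs infinitely often in the random play. Choose $t$ such that, with probability at least $1-\eps$, no priority below $\lambda$ occurs after round $t$. Put $t_0=0$. Successively choose $t_i$ such that, with probability at least $1-\eps2^{-i}$, the priority $\lambda$ occurs in the rounds $t+t_{i-1}+1,\ldots,t+t_i$. The array $K$ reached after $t$ rounds then satisfies $v_m(K)\geq p-2\eps$ for all $m$. This proves ``$\leq$''.

For the converse, observe that a plan of depth one from an array $K$ defines a \emph{successor} array $K'$. The index of a player in $K'$ consists of its index in $K$ and its rolls. The entry is the state after round $t_1$ if the play passes, and $\bot$ otherwise. Splitting a plan after its first interval shows that $v_{m+1}(K)\leq\sup_{K'}v_m(K')$.

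Given $\eta>0$, take $m$ from Lemma~\ref{lem:uniform} for $\eta$. Then every array $K$ has a successor $K'$ with
\[
v_\infty(K')\geq v_m(K')-\eta\geq v_{m+1}(K)-2\eta\geq v_\infty(K)-2\eta .
\]
Starting from a reachable $K_0$ and using a summable sequence of values $\eta$, we obtain successive successors $K_1,K_2,\ldots$ with $v_\infty(K_i)\geq v_\infty(K_0)-\eps$ for all $i$.

Concatenate the strategies that reach $K_0$ with these plans. The result consists of legal strategies, since the index of a player is always the list of its own rolls. The probability of passing the first $i$ intervals is the fraction of entries of $K_i$ other than $\bot$, which is at least $v_\infty(K_i)$. Hence all intervals are passed with probability at least $v_\infty(K_0)-\eps$. Such a play is accepted, because the least priority that occurs infinitely often is the least priority of some interval.\qed
\end{proof}

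\begin{proposition}\label{prop:strict-upper}
Model checking $\exists\sigma_1\ldots\exists\sigma_n.\ P>c$ is in $\Sigma^0_3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:value}, $v>c$ iff there are a reachable array $K$ and a rational $c'>c$ such that, for every $m$, some plan of depth $m$ from $K$ passes with probability above $c'$. Plans and the strategies that reach $K$ are finite objects, and passing probabilities are computable rationals.\qed
\end{proof}

\subsection{The Lower Bound}

Take a $\Sigma^0_3$ set $E$ in the form (N1), fix $e$, and write $R(b,m)$ for $R(e,b,m)$. A scheduler $\sigma$ will have to show, for larger and larger $m$, that $R(b,m)$ holds. We first construct a test that is sound as long as the values $b$ used by $\sigma$ stay bounded. We then enforce boundedness with a second scheduler $\tau$.

\paragraph{Counter programs}
A \emph{program} is a finite directed graph whose edges carry the instructions $\mathsf{inc}\,c$, $\mathsf{dec}\,c$, $\mathsf{zero}\,c$, $\mathsf{idle}$ and $\mathsf{reward}$. Counters hold integers and start at $0$. Every path can be executed: the instruction $\mathsf{zero}\,c$ adds $|c|$ to the \emph{error} of the path and resets $c$ to $0$. We write $(\cdots)^*$ for a loop that may be taken any number of times.

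Error-free paths can simulate Minsky machines~\cite{Min67}. With an auxiliary counter $c'=0$, the test $c>0$ is implemented by
\[
\mathsf{dec}\,c;\ (\mathsf{dec}\,c;\mathsf{inc}\,c')^*;\ \mathsf{zero}\,c;\ (\mathsf{inc}\,c;\mathsf{dec}\,c')^*;\ \mathsf{zero}\,c';\ \mathsf{inc}\,c .
\]
So we can compute a program $V$ with the following property. If its counters $c_b,c_m$ hold $b,m\geq0$ and its other counters hold $0$, then it has an error-free path from its entry to its exit iff $R(b,m)$ holds. We let $V$ end with $(\mathsf{dec}\,c)^*;\mathsf{zero}\,c$ for each of its counters. With two further counters $z,z'$, a \emph{round} is a path through
\begin{gather*}
\mathsf{idle}^*;\ (\mathsf{inc}\,c_b)^*;\ (\mathsf{dec}\,z;\mathsf{inc}\,z';\mathsf{inc}\,c_m)^*;\ \mathsf{zero}\,z;\\
(\mathsf{dec}\,z';\mathsf{inc}\,z)^*;\ \mathsf{zero}\,z';\ V;\ \mathsf{inc}\,z;\ \mathsf{reward}.
\end{gather*}
We say that the loop $(\mathsf{inc}\,c_b)^*$ \emph{loads} a value. An \emph{attempt} consists of one or more rounds followed by $(\mathsf{dec}\,z)^*;\mathsf{zero}\,z$.

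\begin{lemma}\label{lem:attempt}
If $R(b,m)$ holds for all $m$, then for each $\ell\geq1$ there is an error-free attempt with $\ell$ rounds, each of which loads $b$. If an attempt has $\ell$ rounds and error $\p{err}$, and $R(b,m^*)$ fails for all values $b$ that it loads, then $\ell\leq m^*+\p{err}$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, note that all counters except $z$ are $0$ at the start of a round. Before $V$, the sum $z+z'$ changes only at zero tests, and by at most the error incurred. So a round with error $\delta$ increases $z$ by at least $1-\delta$. An error-free round passes the value of $z$ to $V$ in $c_m$, and therefore starts with $z<m^*$.

If there is no error-free round, then $\ell\leq\p{err}$. Otherwise let round $i$ be the last one, and let $\delta$ be the total error before it. Then $i-1-\delta<m^*$, that is, $i\leq m^*+\delta$. Each of the $\ell-i$ later rounds adds at least $1$ to the error.\qed
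\end{proof}

\paragraph{Testing attempts}
The scheduler $\sigma$ writes a sequence of attempts, one edge per position. Using three coins $d_1,d_2,d_3$ of $\tau$, we define two events for each attempt. The attempt is \emph{accepted} if $d_1$ shows heads at all its increments and decrements. It is \emph{rejected} if all of the following hold:
\begin{itemize}
\item $d_1,d_2$ show heads at each $\mathsf{inc}\,c$ for which $d_3$ shows heads at the next $\mathsf{zero}\,c$;
\item $d_1,d_2$ show heads at each $\mathsf{dec}\,c$ for which $d_3$ shows tails at the next $\mathsf{zero}\,c$;
\item at each $\mathsf{reward}$, at least one of $d_1,d_2,d_3$ shows tails.
\end{itemize}
Both events are expressible in LTL; they need not be disjoint. Let $a$ and $r$ be their probabilities for a given attempt with $\ell$ rounds. The zero tests cut the instructions of each counter into segments. If segment $s$ has $x_s$ increments and $y_s$ decrements, then $\p{err}=\sum_s|x_s-y_s|$ and
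\[
a=\prod_s2^{-x_s-y_s},\qquad r=\Big(\frac78\Big)^{\ell}\prod_s\frac{4^{-x_s}+4^{-y_s}}2 .
\]
By convexity, $(2^d+2^{-d})/2\geq(5/4)^d$ for all $d\in\nats$. Therefore
\begin{equation}\label{eq:ratio}
r/a\geq(7/8)^\ell(5/4)^{\p{err}},\qquad\text{with equality if }\p{err}=0 .
\end{equation}

Let $\p{tick}$ be a further chosen proposition. The formula $\p{success}$ states that $\sigma$ writes infinitely many attempts, that it does not tick while loading, that infinitely many attempts are accepted, and that only finitely many are rejected. Fix a word of $\sigma$ that meets the first two conditions, and let $a_j,r_j$ be the probabilities for its $j$-th attempt. Different attempts use disjoint coins. By the Borel--Cantelli lemmas, $\p{success}$ has probability $1$ if $\sum_ja_j=\infty$ and $\sum_jr_j<\infty$, and probability $0$ otherwise.

\paragraph{Bounding the loaded values}
For $\rho\in\{\sigma,\tau\}$, let $N_\rho$ be the first position at which a further coin $g$ of $\rho$ shows heads. Let $U_\rho$ be the event that the word of $\rho$ has arbitrarily long intervals without a tick. The LTL formula $\p{viol}$ states that one of the following holds for $(\rho,\rho')=(\sigma,\tau)$ or for $(\rho,\rho')=(\tau,\sigma)$:
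\begin{itemize}
\item $N_\rho=0$, and $\rho$ omits the tick infinitely often;
\item $N_\rho=N_{\rho'}+1$, and infinitely many intervals between two ticks of $\rho'$, endpoints included, contain no tick of $\rho$.
\end{itemize}
The formula $\p{lucky}$ states that two further coins of $\tau$ show heads at all positions $0,\ldots,N_\sigma$.

\begin{lemma}\label{lem:ticks}
If each $\rho$ eventually ticks with period $N_\rho+1$, then $\prob(\p{viol})=0$. For arbitrary schedulers, $\prob(\p{lucky}\wedge U_\sigma)\leq\prob(\p{viol})$.
\end{lemma}
\begin{proof}
For the first claim, if $N_\rho=N_{\rho'}+1$, then every sufficiently late interval between two ticks of $\rho'$ has at least $N_\rho+1$ positions. So it contains a tick of $\rho$.

For the second claim, put $w=\prob(\p{viol})$ and $u_\rho(i)=\prob(U_\rho\mid N_\rho=i)$. Since $N_\rho=0$ and $U_\rho$ together imply $\p{viol}$, we have $u_\rho(0)\leq2w$. Likewise, $N_\rho=N_{\rho'}+1$, $U_\rho$ and $\neg U_{\rho'}$ together imply $\p{viol}$. The two copies are independent, so
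\[
u_\rho(i+1)-u_{\rho'}(i)\leq\prob(U_\rho\wedge\neg U_{\rho'}\mid N_\rho=i+1,\ N_{\rho'}=i)\leq2^{2i+3}w .
\]
By induction, $u_\rho(i)\leq3\cdot4^iw$. Hence
\[
\prob(\p{lucky}\wedge U_\sigma)=\sum_{i\geq0}2^{-i-1}4^{-i-1}u_\sigma(i)\leq\tfrac34w .\tag*{\qed}
\]
\end{proof}

\begin{proposition}\label{prop:strict-lower}
For $n\geq2$, model checking $\exists\sigma_1\ldots\exists\sigma_n.\ \prob(\varphi)>\frac12$ is $\Sigma^0_3$-hard.
\end{proposition}
\begin{proof}
Let $u=\prob(\p{lucky}\wedge\p{success})-\prob(\p{viol})$. Only $\p{viol}$ mentions a chosen proposition of $\tau$. By Lemma~\ref{lem:single}, it suffices to show that $\exists\sigma\exists\tau.\ u>0$ holds iff $e\in E$.

Let $e\in E$, with witness $b$. Each scheduler $\rho$ ticks with period $N_\rho+1$ once it has seen $N_\rho$, so $\prob(\p{viol})=0$. Until then $\sigma$ idles. If $N_\sigma\geq b$, it can load $b$ without ticking by idling until the next tick, and idling does not affect $a$ or $r$. For $\ell=1,2,\ldots$, it then repeats the error-free attempt with $\ell$ rounds $\lceil1/a\rceil$ times, where $a$ is the acceptance probability of that attempt. This gives $\sum_ja_j=\infty$ and, by~\eqref{eq:ratio}, $\sum_jr_j\leq\sum_\ell2(7/8)^\ell<\infty$. So $\p{success}$ holds almost surely when $N_\sigma\geq b$, and $u>0$.

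Let $e\notin E$, and consider a word of $\sigma$ outside $U_\sigma$ that meets the first two conditions of $\p{success}$. It loads only finitely many different values $b$. So there is one $m^*$ such that $R(b,m^*)$ fails for all of them. By Lemma~\ref{lem:attempt} and~\eqref{eq:ratio}, every attempt satisfies
\[
r/a\geq(7/8)^{m^*}(35/32)^{\p{err}}\geq(7/8)^{m^*}.
\]
Thus $\sum_ja_j=\infty$ implies $\sum_jr_j=\infty$, and $\p{success}$ has conditional probability $0$. Consequently $u\leq\prob(\p{lucky}\wedge U_\sigma)-\prob(\p{viol})\leq0$ by Lemma~\ref{lem:ticks}.\qed
\end{proof}

\section{Formulas with Path Quantifiers}\label{sec:guards}

A guard detects every violation, however improbable it is. For this reason the exception in Theorem~\ref{thm:single} disappears in the presence of guards.

\begin{proof}[of Theorem~\ref{thm:guards}]
By duality it suffices to treat the existential form. The guard is $\Pi^1_1$ in the schedulers. If $\psi$ is a safety formula, the guard says that no tuple of finite paths of positive probability forms a bad prefix, which is arithmetical. Together with Proposition~\ref{prop:upper}, this gives both upper bounds.

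For the lower bounds, two variables suffice. We use the standard tiles for a deterministic oracle machine, now with cells numbered from $0$. The tile $(i,t)$ records the contents of cell $i$ before and after step $t\geq0$, together with the state and direction of the head if it crosses a border of the cell. The computation is the unique tiling of $\nats^2$ that has matching borders, the initial tape before step $0$, and no crossing to the left of cell $0$. The tile $(i,t)$ depends only on the oracle symbols in the cells up to $\max(i,t)$. We arrange that the machine enters $q_!$ only on cell $0$, and we write $\p{ann}$ for the tiles that contain $q_!$.

Take a free MDP with coins $g,y$, a chosen proposition $x$, and a chosen track of tiles. Let $N(\pi)$ be the first position of the path $\pi$ at which $g$ holds. A path with $N(\pi)=i$ is meant to show the tile $(i,t)$ at position $i+1+t$. The oracle symbol of cell $i$ is read from the tracks $x$ and $y$ at position $i$. When a scheduler has to show the tile $(i,t)$, it has seen all the coins on which this tile depends. Consider the following safety conditions on $\pi_1{:}\sigma_1$ and $\pi_2{:}\sigma_2$.
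\begin{enumerate}
\item[(G1)] On each of the two paths, the tiles after position $N$ match vertically. The first of them starts from the initial contents of cell $N$. If $N=0$, none of them has a crossing on the left.
\item[(G2)] $\G(x_{\pi_1}\leftrightarrow x_{\pi_2})$.
\item[(G3)] If $N(\pi_1)=N(\pi_2)<\infty$, the paths show the same tiles after that position. If $N(\pi_2)=N(\pi_1)+1<\infty$, the tile of $\pi_1$ at each position $t>N(\pi_1)$ matches, on its right, the tile of $\pi_2$ at position $t+1$.
\end{enumerate}
Every sequence of coins occurs on some path of every scheduler. In particular, (G2) forces all paths to carry the same sequence $X$ on the track $x$.

\smallskip\noindent\emph{Safety guards.}
Use the machine of (N2), whose oracle is the track $x$ alone, and let $\psi$ be the conjunction of (G1)--(G3). The first part of (G3) forces all paths with $N=i$ to show the same column. By (G1) and the second part of (G3), these columns form the computation on $X$. Conversely, for every $X$ there are schedulers that satisfy the guard. Under the guard, $\prob(g_{\sigma_1}\wedge\G\F\p{ann}_{\sigma_1})$ is $\frac12$ if the machine enters $q_!$ infinitely often on $X$, and $0$ otherwise. Comparing this probability with $\frac14$, or its complement with $\frac34$, gives $\Sigma^1_1$-hardness for each $\bowtie$.

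\smallskip\noindent\emph{Arbitrary guards.}
By (N3), a $\Sigma^1_2$ set consists of those $e$ for which some tree $T(e,X)$ has no infinite branch. A sequence $Y$ with infinitely many ones encodes an element of $\nats^\omega$ by the lengths of its gaps. Use a machine with oracle $(X,Y)$ that decodes this element and enters $q_!$ once it finds a prefix outside $T(e,X)$. Let $\psi$ be the conjunction of (G1), (G2) and
\[
\G(y_{\pi_1}\leftrightarrow y_{\pi_2})\to\text{(G3)},\qquad(g_{\pi_1}\wedge\G\F y_{\pi_1})\to\X\F\p{ann}_{\pi_1}.
\]
As before, for every $Y$ the paths with track $Y$ show the computation on $(X,Y)$. The last conjunct then says that the machine enters $q_!$ for every $Y$ with infinitely many ones. So the guard can be satisfied iff some $T(e,X)$ has no infinite branch. Adding a valid predicate completes the reduction.\qed
\end{proof}

The reduction for safety guards has a gap: the optimal probability under the guard is either $0$ or $\frac12$. Even approximating it to within an additive error below $\frac14$ is therefore $\Sigma^1_1$-hard. Without a guard, Proposition~\ref{prop:strict-upper} shows that the optimum is an arithmetical real.

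\section{Conclusion}

We have determined the degree of undecidability of PHL model checking. The full logic is equivalent to second-order arithmetic, and scheduler prefixes follow the analytical hierarchy level by level from two variables on. For single predicates, the only exceptions are the existential strict case and its dual, which are complete for the third level of the arithmetical hierarchy. In none of the undecidable classes of Table~\ref{tab:results} are the true instances, or the false ones, recursively enumerable. In particular, the procedures of~\cite{DFT20} cannot be extended to a complete method for proving or for refuting formulas of their fragments.

Our lower bounds for alternation use the threshold $\frac12$ and full LTL. We leave open the complexity of alternating prefixes followed by a single qualitative predicate, such as $\prob(\varphi)=1$, or by a single reachability objective. It would also be interesting to know whether the uniform convergence in Lemma~\ref{lem:uniform} has a proof that avoids removal lemmas.

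\end{document}
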